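\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Norm representations by duality]{Norm representations by duality and linear statistics of the harmonic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Levi, Marzo and Ortega-Cerd\`a on the representation of Sobolev and $BV$ norms on the sphere, and of their asymptotic formulas for the variance of linear statistics of the harmonic ensemble. The upper and the lower bound in the representation come from a single integration by parts along the geodesic flow. The argument treats all $1\le p<\infty$ and all functions in $L^p$ at once, and it applies to every compact manifold.
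\end{abstract}

\maketitle

\section{Introduction}

Suppose that the integral of a function $f$ on the sphere $\Sd$ is estimated by the average of its values at $N$ random points, each of them uniformly distributed. The mean square error is then $N^{-2}$ times the variance of the linear statistic $\sum_{i=1}^N f(x_i)$. For independent points this variance is of order $N$. For the mutually repelling points of a determinantal process it can be much smaller, see \cite{BH20}, and its size depends on the regularity of $f$.

Levi, Marzo and Ortega-Cerd\`a \cite{LMO} found the asymptotics of this variance for several processes. Their central result, \cite[Theorem 2.4]{LMO}, represents the Sobolev and $BV$ seminorms on $\Sd$ as limits of double integrals. From it they deduce that, in the harmonic ensemble, the variance of the number $n_A$ of points in a Borel set $A$ is asymptotically proportional to the perimeter of $A$ \cite[Theorem 2.3]{LMO}. The purpose of this note is to give a simpler proof of the representation, and with it of the variance formula, in their full generality. No result of \cite{LMO} and no earlier norm representation is used in the proofs.

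\medskip
\noindent\textbf{Notation.} Functions are real valued and Borel measurable. Throughout, $d\ge1$, $1\le p<\infty$, and $q\in(1,\infty]$ is the exponent conjugate to $p$. We denote by $\sigma$ the uniform probability measure on a sphere, and $\omega_d=\mathcal H^d(\Sd)$. Unless we say otherwise, the constants implicit in $\lesssim$, $\approx$ and $\bigO$ depend only on $d$.

\subsection{Determinantal point processes}

The harmonic ensemble of degree $L$ is the point process on $\Sd$ whose joint intensities with respect to $\sigma$ are $\det(K_L(x_i,x_j))_{i,j}$, where $K_L$ is the reproducing kernel of the polynomials of degree at most $L$ in $L^2(\sigma)$. Its number of points is the dimension $N\sim 2L^d/d!$ of this space, and $K_L(x,x)=N$. The kernel depends only on the geodesic distance $r=d(x,y)$, and it is a multiple of a Jacobi polynomial, see \cite{BMOC16}:
\begin{equation}\label{kernel}
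K_L(r)=N\binom{L+d/2}{L}^{-1}P_L^{(d/2,\,d/2-1)}(\cos r).
\end{equation}
As for any determinantal process given by a projection \cite{HKPV09}, the first two intensities and the reproducing property show that for $f\in L^2(\Sd)$ the linear statistic has mean $N\int f\,d\sigma$ and variance
\begin{equation}\label{variance}
\var\Big(\sum_{i=1}^N f(x_i)\Big)=\frac12\iint_{\Sd\times\Sd}|f(x)-f(y)|^2K_L(x,y)^2\,d\sigma(x)d\sigma(y).
\end{equation}

\subsection{Function spaces and norm representations}

Let $\M$ be a complete, connected Riemannian manifold of dimension $d$ without boundary. Let $V$ be its volume measure, normalized if $\M$ is compact. For $f\in L^p(\M)$ we set
\[
[f]_{1,p}=\sup\Big\{\int_\M f\Div X\,dV:\ X \text{ is a } \mathcal C_c^\infty \text{ vector field},\ \|X\|_q\le1\Big\}\in[0,\infty].
\]
For $p>1$ this is finite exactly when $f\in W^{1,p}(\M)$. For $p=1$ it is the total variation $[f]_{BV}$. For every $p$ it equals $\|\nabla f\|_p$ when $f\in W^{1,p}(\M)$.

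The one fact that we need about these seminorms is the Riesz representation theorem: if $[f]_{1,p}<\infty$, there are a Radon measure $\lambda$ and a Borel vector field $G$ such that
\begin{equation}\label{riesz}
-\int_\M f\Div X\,dV=\int_\M\langle G,X\rangle\,d\lambda\quad\text{for all } X\in\mathcal C_c^\infty,
\qquad [f]_{1,p}^p=\int_\M|G|^p\,d\lambda.
\end{equation}
If $p>1$, then $\lambda=V$ and $G=\nabla f$. If $p=1$, then $\lambda$ is the variation measure of $f$ and $|G|=1$, see \cite[Section 5.1]{EG15} and, for manifolds, \cite{GP15}.

A Borel set $A\subset\Sd$ is a Caccioppoli set if $[\chi_A]_{BV}<\infty$. Let $\partial_*A$ be the set of points at which $A$ has neither density $0$ nor density $1$. By the theorems of De Giorgi and Federer \cite[Sections 5.7, 5.8 and 5.11]{EG15}, every Borel set satisfies
\begin{equation}\label{perimeter}
[\chi_A]_{BV}=\omega_d^{-1}\,\mathcal H^{d-1}(\partial_*A)\in[0,\infty].
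\end{equation}
The factor $\omega_d^{-1}$ is due to the normalization of $\sigma$.

Functions $\varrho_n:(0,\infty)\to[0,\infty)$ are called radial mollifiers on $\M$ if, for every $x\in\M$ and $\delta>0$,
\begin{equation}\label{mollifier}
(i)\ \int_\M\varrho_n(d(x,y))\,dV(y)\to1,\qquad
(ii)\ \int_{B(x,\delta)^c}\varrho_n(d(x,y))\,dV(y)\to0.
\end{equation}
By a norm representation we mean the identity
\begin{equation}\label{bbm}
\lim_{n\to\infty}\iint_{\M\times\M}\frac{|f(x)-f(y)|^p}{d(x,y)^p}\,\varrho_n(d(x,y))\,dV(x)dV(y)=K_{d,p}\,[f]_{1,p}^p
\end{equation}
in $[0,\infty]$, where $K_{d,p}=\int_{\mathbb S^{d-1}}|\xi_1|^p\,d\sigma(\xi)$. In particular $K_{d,1}=\omega_d/(\pi\omega_{d-1})$.

In Euclidean space, \eqref{bbm} is due to Bourgain, Brezis and Mironescu \cite{BBM} for Sobolev functions and to D\'avila \cite{Dav02} for $BV$ functions, see also \cite{Bre02}. Kreuml and Mordhorst \cite{KM19} proved it on compact manifolds for decreasing mollifiers, which excludes the oscillating ones that come from \eqref{kernel}. On the sphere, monotonicity was dispensed with by Pegon \cite{Peg21} for $f\in W^{1,2}$, and in \cite{LMO} in general.

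\section{Main results}

We begin with the rough statistics of the harmonic ensemble, \cite[Theorem 2.3]{LMO}.

\begin{thm}\label{thm:rough}
For the harmonic ensemble on $\Sd$ and every Borel set $A\subset\Sd$,
\[
\lim_{N\to\infty}\frac{\var(n_A)}{N^{1-\frac1d}\log N}=C_d\,\mathcal H^{d-1}(\partial_*A),
\qquad
C_d=\frac{2^{d+\frac1d}\,\Gamma(\frac d2+1)^2}{d\,\pi^2\,\omega_d\,(d!)^{1+\frac1d}}.
\]
Thus the limit is finite precisely for Caccioppoli sets.
\end{thm}

Our $C_d$ is $2^d/(\sqrt\pi\,\omega_d)$ times the constant printed in the arXiv version of \cite{LMO}, which has to be corrected by this factor. As a check, let $d=1$ and let $A$ be a half circle. By \eqref{variance} and Parseval's identity,
\[
\var(n_A)=\sum_{k\in\mathbb Z\text{ odd}}\frac{\min(|k|,N)}{\pi^2k^2}\sim\frac{\log N}{\pi^2},
\]
in agreement with $C_1=1/(2\pi^2)$.

Following \cite{LMO}, we obtain Theorem~\ref{thm:rough} by recognizing a multiple of $rK_L(r)^2$ as a mollifier. The substance lies in the next statement, which for the sphere is \cite[Theorem 2.4]{LMO}. It contains the Sobolev case, the $BV$ case and the case of an infinite limit.

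\begin{thm}\label{thm:main}
Let $\M=\Sd$ or $\M=\R^d$, and let $\varrho_n$ be radial mollifiers on $\M$. Then \eqref{bbm} holds for every $1\le p<\infty$ and every $f\in L^p(\M)$.
\end{thm}

To prove it we consider one distance at a time. Let $S\M$ be the set of pairs $(x,v)$ with $x\in\M$ and $v$ a unit tangent vector at $x$. We give it the measure $dm=d\sigma_x(v)\,dV(x)$, where $\sigma_x$ is the uniform probability on the unit sphere of $T_x\M$, and we put
\[
D_tf(x,v)=f(\exp_x(tv))-f(x).
\]
Norms of functions on $S\M$ are taken with respect to $m$. In polar coordinates the double integral in \eqref{bbm} is an average of $t^{-p}\|D_tf\|_p^p$ that concentrates at $t=0$. So Theorem~\ref{thm:main} reduces to the following.

\begin{prop}\label{prop:key}
Let $\M$ be complete, $1\le p<\infty$ and $f\in L^p(\M)$. Then
\[
\lim_{t\to0^+}\frac{\|D_tf\|_p}{t}=\sup_{t>0}\frac{\|D_tf\|_p}{t}=K_{d,p}^{1/p}\,[f]_{1,p}.
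\]
\end{prop}

The idea is to pair $D_tf$ with a test function on $S\M$ and to move both the geodesic flow and the derivative onto the test function. The resulting identity, \eqref{identity} below, needs no regularity of $f$, and it gives both bounds with the sharp constant. By comparison, the proof in \cite{LMO} gets the upper bound from two changes of variables on the sphere, the density of smooth functions in $W^{1,p}$, and the approximation theorem for $BV$ of \cite{MPPP07}. It gets the lower bound from a first order expansion for $\mathcal C^1$ functions, convolution on $SO(d+1)$, and weak compactness or lower semicontinuity. None of these steps is needed here.

The closest earlier work is that of Bleher, Brazke and Nill \cite[Section 3]{BBN26}. They study $\|D_tf\|_1$ by means of the invariance of $m$ under the geodesic flow, and they prove the case $p=1$ of Proposition~\ref{prop:key} for compact oriented manifolds with $d\ge2$. Their upper bound uses smooth approximation in $BV$, and their lower bound is deduced from the norm representation of \cite{KM19}. We prove the proposition directly, so that the norm representation becomes a consequence. For sets in $\R^d$ the proposition is Galerne's formula for the derivative of the covariogram \cite{Gal11}. Testing difference quotients against smooth functions is also classical in $\R^d$, see \cite[Proposition 9.3]{Bre11}. What we add is that this device, carried out on $S\M$, proves the whole theorem.

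The method has three further consequences. The first removes the monotonicity assumption from \cite[Theorem 1.1]{KM19}, as the authors of that paper expected to be possible.

\begin{thm}\label{thm:compact}
Let $\M$ be compact, and let $\varrho_n$ be radial mollifiers for which condition $(ii)$ in \eqref{mollifier} holds uniformly in $x$. Then \eqref{bbm} holds for every $1\le p<\infty$ and every $f\in L^p(\M)$.
\end{thm}

The second is the other norm representation of Levi, Marzo and Ortega-Cerd\`a \cite[Theorem 2.9]{LMO}, which they apply to the finite Ginibre ensemble and to the Bessel process. Their definition of asymptotically radial mollifiers is recalled in Section~\ref{sec:other}.

\begin{thm}\label{thm:euclid}
Let $f\in L^p(\R^d)$ have compact support, and let $\varrho_n(x,y)$ be asymptotically radial $p$-mollifiers in an open neighborhood $\Omega$ of $\supp f$. Then
\[
\lim_{n\to\infty}\iint_{\R^d\times\R^d}\frac{|f(x)-f(y)|^p}{|x-y|^p}\,\varrho_n(x,y)\,dxdy=K_{d,p}\,[f]_{1,p}^p.
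\]
\end{thm}

The third concerns smooth statistics. The space $H^{1/2}(\Sd)$ consists of the $f\in L^2(\Sd)$ for which $[f]_{1/2}^2=\iint|f(x)-f(y)|^2d(x,y)^{-d-1}d\sigma(x)d\sigma(y)$ is finite.

\begin{thm}\label{thm:smooth}
Let $f\in H^{1/2}(\Sd)$ and $B_d=d\pi\omega_{d-1}C_d$. For the harmonic ensemble,
\[
\lim_{N\to\infty}\frac{\var\big(\sum_if(x_i)\big)}{N^{1-\frac1d}}
=s(f)^2:=\frac{B_d}{4}\int_0^\pi\frac{\|D_rf\|_2^2}{\sin^2(r/2)}\,dr\approx[f]_{1/2}^2.
\]
The normalized error $Z_N=N^{\frac12+\frac1{2d}}\big(\frac1N\sum_if(x_i)-\int f\,d\sigma\big)$ satisfies $\mathbb E|Z_N|\lesssim[f]_{1/2}$. If $d\ge2$ and $f$ is bounded, $Z_N$ converges in law to a centered Gaussian of variance $s(f)^2$.
\end{thm}

This is \cite[Theorem 2.2]{LMO}, and it is explained there that it also follows from the Szeg\H{o} theorem of Guillemin and Okikiolu \cite{GO97}. We keep the Riemann--Lebesgue argument of \cite{LMO}, but their comparison of nonlocal quadratic forms is replaced by the inequality $\|D_{2r}f\|_2\le2\|D_rf\|_2$.

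\section{Proofs}

\subsection{Norm representations in \texorpdfstring{$\Sd$}{the sphere}}

Let $g_t:S\M\to S\M$ be the geodesic flow. It preserves $m$, by Liouville's theorem \cite[Chapter 1]{Pat99}. In the two cases of Theorem~\ref{thm:main} this is elementary. In $\R^d$ we have $g_t(x,v)=(x+tv,v)$. On the sphere,
\[
g_t(x,v)=(x\cos t+v\sin t,\ -x\sin t+v\cos t).
\]
Here $m$ is the law of the first two columns of a Haar distributed matrix in $O(d+1)$, and $g_t$ multiplies that matrix on the right by a fixed rotation.

In particular $\|D_tf\|_p\le2\|f\|_p$ for all $t$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $\psi\in\mathcal C_c^\infty(S\M)$ define a $\mathcal C_c^\infty$ vector field $T\psi$ and a number $\Lambda(\psi)$ by
\[
T\psi(x)=\int\psi(x,v)\,v\,d\sigma_x(v),\qquad \Lambda(\psi)=-\int_\M f\Div(T\psi)\,dV.
\]
Let $\|\Lambda\|=\sup\{\Lambda(\psi):\|\psi\|_q\le1\}\in[0,\infty]$. We claim that, for $t>0$,
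\begin{equation}\label{identity}
\int_{S\M}D_tf\;\psi\,dm=\int_0^t\Lambda(\psi\circ g_{-s})\,ds.
\end{equation}
Indeed, let first $f\in\mathcal C_c^\infty(\M)$ and write $df(x,v)=\langle\nabla f(x),v\rangle$. Then $D_tf=\int_0^tdf\circ g_s\,ds$, and by the invariance of $m$,
\[
\int(df\circ g_s)\,\psi\,dm=\int df\;(\psi\circ g_{-s})\,dm
=\int_\M\langle\nabla f,T(\psi\circ g_{-s})\rangle\,dV=\Lambda(\psi\circ g_{-s}).
\]
The function $(s,x)\mapsto\Div T(\psi\circ g_{-s})(x)$ is continuous and compactly supported on $[0,t]\times\M$. Hence both sides of \eqref{identity} are continuous in $f\in L^p(\M)$, and the identity holds for all such $f$. For the same reason the integrand on the right is continuous in $s$.

Now let $\|\psi\|_q\le1$. Since $\|\psi\circ g_{-s}\|_q\le1$, the right side of \eqref{identity} is at most $t\|\Lambda\|$. On the other hand, dividing \eqref{identity} by $t$ and using H\"older's inequality, we get $\Lambda(\psi)\le\liminf_{t\to0^+}\|D_tf\|_p/t$. Taking the supremum over $\psi$ in both statements,
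\[
\sup_{t>0}\frac{\|D_tf\|_p}{t}\le\|\Lambda\|\le\liminf_{t\to0^+}\frac{\|D_tf\|_p}{t}.
\]

It remains to compute $\|\Lambda\|$. If $[f]_{1,p}<\infty$, then \eqref{riesz} gives
\[
\Lambda(\psi)=\int_\M\int\psi(x,v)\,\langle G(x),v\rangle\,d\sigma_x(v)\,d\lambda(x).
\]
So $\|\Lambda\|$ is the norm of $\langle G(x),v\rangle$ in $L^p(d\sigma_x\,d\lambda)$, by the duality between $L^p$ and $L^q$ if $p>1$, and between measures and continuous functions if $p=1$. By the rotation invariance of $\sigma_x$,
\[
\|\Lambda\|^p=\int_\M\int|\langle G(x),v\rangle|^p\,d\sigma_x(v)\,d\lambda(x)=K_{d,p}\int_\M|G|^p\,d\lambda=K_{d,p}[f]_{1,p}^p.
\]
If $[f]_{1,p}=\infty$, take $\psi(x,v)=\langle X(x),v\rangle$ with $X\in\mathcal C_c^\infty$. Then $\|\psi\|_q\le\|X\|_q$ and $T\psi=X/d$, so $\|\Lambda\|\ge[f]_{1,p}/d=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In polar coordinates $y=\exp_x(rv)$ we have $dV(y)=d\sigma_x(v)\,d\nu(r)$. Here $d\nu=\frac{\omega_{d-1}}{\omega_d}\sin^{d-1}r\,dr$ on $(0,\pi)$ for the sphere, and $d\nu=\omega_{d-1}r^{d-1}dr$ on $(0,\infty)$ for $\R^d$. Thus, for any function $k\ge0$,
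\begin{equation}\label{polar}
\iint_{\M\times\M}|f(x)-f(y)|^p\,k(d(x,y))\,dV(x)dV(y)=\int\|D_rf\|_p^p\,k(r)\,d\nu(r).
\end{equation}
Put $Q(r)=r^{-p}\|D_rf\|_p^p$ and $E=K_{d,p}[f]_{1,p}^p$. The double integral in \eqref{bbm} is $I_n=\int Q\varrho_n\,d\nu$. By \eqref{mollifier}, both $\int\varrho_n\,d\nu$ and $\int_0^\delta\varrho_n\,d\nu$ tend to $1$, for every $\delta>0$. Therefore
\[
\inf_{0<r<\delta}Q(r)\le\liminf_{n\to\infty}I_n\le\limsup_{n\to\infty}I_n\le\sup_{r>0}Q(r).
\]
By Proposition~\ref{prop:key}, the last term equals $E$ and the first tends to $E$ as $\delta\to0$.
\end{proof}

\subsection{Harmonic ensemble: rough and smooth statistics}

For $L\ge1$ and $0<r<\pi$ let
\[
u_L(r)=\sqrt{\pi L}\,\big(\sin\tfrac r2\big)^{\frac{d+1}2}\big(\cos\tfrac r2\big)^{\frac{d-1}2}P_L^{(d/2,\,d/2-1)}(\cos r).
\]
With this notation \eqref{kernel} gives
\begin{equation}\label{density}
K_L(r)^2\,d\nu(r)=b_L\,\frac{u_L(r)^2}{\sin^2(r/2)}\,dr,\qquad
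b_L=\frac{\omega_{d-1}}{\omega_d}\,\frac{2^{d-1}N^2}{\pi L\binom{L+d/2}{L}^2}\sim B_dN^{1-\frac1d},
\end{equation}
where $B_d=d\pi\omega_{d-1}C_d$. For the asymptotics of $b_L$ we used $\binom{L+d/2}{L}\sim L^{d/2}/\Gamma(\frac d2+1)$ and $L\sim(d!\,N/2)^{1/d}$.

We need two classical facts on Jacobi polynomials. The first, \cite[Theorem 8.21.13]{Sze75}, says that $u_L(r)=\cos\big((L+\frac d2)r-\frac{(d+1)\pi}4\big)+\bigO\big(\frac1{L\sin r}\big)$ on $[\frac1L,\pi-\frac1L]$. On this interval, then,
\begin{equation}\label{szego}
2u_L(r)^2=1+\cos\Big((2L+d)r-\frac{(d+1)\pi}2\Big)+\bigO\Big(\frac1{L\sin r}\Big).
\end{equation}
The second, \cite[Theorem 7.32.2 and (4.1.3)]{Sze75}, says that $P_L^{(d/2,\,d/2-1)}(\cos r)$ is $\bigO(L^{d/2})$ on $[0,\frac1L]$ and $\bigO(L^{d/2-1})$ on $[\pi-\frac1L,\pi]$. Together they give
\begin{equation}\label{bound}
|u_L(r)|\lesssim\min(1,Lr),\qquad 0<r<\pi.
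\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
On $(0,\pi)$ we have $r/\sin^2(r/2)=4/r+\bigO(1)$. Using \eqref{bound} and then \eqref{szego},
\[
\int_0^\pi\frac{r\,u_L(r)^2}{\sin^2(r/2)}\,dr=4\int_{1/L}^1\frac{u_L(r)^2}{r}\,dr+\bigO(1)=2\log L+\bigO(1).
\]
In the last step the cosine contributes $\bigO(1)$, by one integration by parts, and so does the error term, since $\int_{1/L}^1\frac{dr}{Lr^2}\le1$. For fixed $\delta>0$, the part of the first integral over $(\delta,\pi)$ stays bounded as $L\to\infty$, by \eqref{bound}. In view of \eqref{density}, this says that
\[
\varrho_L(r)=\frac{rK_L(r)^2}{2b_L\log L},\qquad L\ge2,
\]
are radial mollifiers on $\Sd$. Since $|\chi_A(x)-\chi_A(y)|$ equals its own square, \eqref{variance} and Theorem~\ref{thm:main} give
\[
\frac{\var(n_A)}{b_L\log L}=\iint_{\Sd\times\Sd}\frac{|\chi_A(x)-\chi_A(y)|}{d(x,y)}\,\varrho_L(d(x,y))\,d\sigma(x)d\sigma(y)\longrightarrow K_{d,1}[\chi_A]_{BV}.
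\]
By \eqref{perimeter} the limit is $\mathcal H^{d-1}(\partial_*A)/(\pi\omega_{d-1})$, and by \eqref{density} we have $b_L\log L\sim\pi\omega_{d-1}C_dN^{1-1/d}\log N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\Phi(r)=\|D_rf\|_2^2$ and $F(r)=\Phi(r)/\sin^2(r/2)$. By \eqref{polar},
\[
[f]_{1/2}^2\approx\int_0^\pi\Phi(r)\,\frac{\sin^{d-1}r}{r^{d+1}}\,dr.
\]
From $D_{2r}f=(D_rf)\circ g_r+D_rf$ we get $\Phi(2r)\le4\Phi(r)$, and so $\int_{\pi/2}^\pi\Phi\le8\int_{\pi/4}^{\pi/2}\Phi$. Hence $[f]_{1/2}^2$ and $\int_0^\pi F$ are both comparable to $\int_0^{\pi/2}\Phi(r)r^{-2}dr$. In particular $F$ is integrable and $s(f)\approx[f]_{1/2}$.

By \eqref{variance}, \eqref{polar} and \eqref{density},
\[
\var\Big(\sum_{i=1}^Nf(x_i)\Big)=\frac{b_L}2\int_0^\pi F(r)\,u_L(r)^2\,dr.
\]
The integral tends to $\frac12\int_0^\pi F$, by \eqref{szego}, \eqref{bound}, dominated convergence and the Riemann--Lebesgue lemma. This proves the formula for the limit. By \eqref{bound} we also have $(\mathbb E|Z_N|)^2\le\mathbb EZ_N^2\lesssim[f]_{1/2}^2$.

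For a fixed bounded $f$, Soshnikov's theorem \cite[Theorem 1]{Sos02} states that the standardized linear statistic of a determinantal process with Hermitian kernel is asymptotically normal if its variance tends to infinity and $\mathbb E\sum_i|f(x_i)|$ is bounded by a power of the variance. If $d\ge2$ and $s(f)>0$, both conditions hold, because the variance is of order $N^{1-1/d}$ and $\mathbb E\sum_i|f(x_i)|=N\|f\|_1$. If $s(f)=0$, then $Z_N=0$ almost surely.
\end{proof}

\subsection{Norm representations in compact manifolds and in \texorpdfstring{$\R^d$}{Euclidean space}}\label{sec:other}

If $e(x,y)\ge0$ is symmetric, the inequality $|a-b|^p\le2^{p-1}(|a|^p+|b|^p)$ gives
\begin{equation}\label{crude}
\iint_{\M\times\M}|f(x)-f(y)|^pe(x,y)\,dV(x)dV(y)\le2^p\|f\|_p^p\sup_{x\in\supp f}\int_\M e(x,y)\,dV(y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
We keep the notation $I_n$, $Q$, $E$ from the proof of Theorem~\ref{thm:main}. Below the injectivity radius, polar coordinates give $dV(y)=J(x,v,r)\,d\sigma_x(v)\,d\nu(r)$, where $d\nu$ is a constant multiple of $r^{d-1}dr$ and $J\to1$ uniformly as $r\to0$. Fix $a>1$, and let $\delta$ be so small that $a^{-1}\le J\le a$ for $r<\delta$. By \eqref{mollifier}, all limit points of $\int_0^\delta\varrho_n\,d\nu$ lie in $[a^{-1},a]$.

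The part of $I_n$ where $d(x,y)\ge\delta$ tends to zero, by \eqref{crude} and the uniformity in $(ii)$. The remaining part lies between $a^{-1}$ and $a$ times $\int_0^\delta Q\varrho_n\,d\nu$. Hence
\[
a^{-2}\inf_{0<r<\delta}Q(r)\le\liminf_{n\to\infty}I_n\le\limsup_{n\to\infty}I_n\le a^2\sup_{r>0}Q(r).
\]
Let $\delta\to0$ and then $a\to1$. By Proposition~\ref{prop:key}, both extremes tend to $E$.
\end{proof}

As in \cite{LMO}, symmetric functions $\varrho_n:\R^d\times\R^d\to[0,\infty)$ are asymptotically radial $p$-mollifiers in $\Omega$ if there is a sequence $h_n:(0,\infty)\to\R$ such that, uniformly for $x$ in compact subsets of $\Omega$,
\begin{enumerate}
\item[(a)] $\int_{B(x,\delta)^c}\varrho_n(x,y)|x-y|^{-p}\,dy\to0$ for every $\delta>0$,
\item[(b)] $\int_{B(x,1)}\varrho_n(x,y)\,dy\to1$,
\item[(c)] $\int_{B(x,1)}\big|\varrho_n(x,y)-h_n(|x-y|)\big|\,|x-y|^{-p}\,dy\to0$.
\end{enumerate}

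\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Replace $h_n$ by $\max(h_n,0)\chi_{(0,1)}$, which preserves (c). Fix a point $x\in\Omega$. Since $|x-y|^{-p}\ge1$ on $B(x,1)$, condition (c) shows that $\varrho_n(x,\cdot)-h_n(|x-\cdot|)\to0$ in $L^1(B(x,1))$. Then (a) and (b) imply that the $h_n$ are radial mollifiers on $\R^d$. By Theorem~\ref{thm:main}, the conclusion holds with $h_n(|x-y|)$ in place of $\varrho_n(x,y)$.

The kernel $e_n(x,y)=\big|\varrho_n(x,y)-h_n(|x-y|)\big|\,|x-y|^{-p}$ is symmetric. By (c), and by (a) with $\delta=1$, we have $\int_{\R^d}e_n(x,y)\,dy\to0$ uniformly on $\supp f$. So \eqref{crude} shows that replacing $h_n$ by $\varrho_n$ does not change the limit.
\end{proof}

\end{document}
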